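\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\HF}{\boldsymbol{HF}^-}
\newcommand{\tHF}{\underline{\boldsymbol{HF}}^-}
\newcommand{\HFK}{\boldsymbol{HFK}^-}
\newcommand{\CF}{\boldsymbol{CF}^-}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
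\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Surgery exact triangles for any three slopes in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that any three Dehn fillings of a $3$-manifold with torus boundary fit into an exact triangle in Heegaard Floer homology over the integers. We also extend Nahm's rational surgery exact triangles to integer coefficients and to negative slopes. Over any field, we find the exact range in which $t$-modified knot Floer homology can be the third term of a triangle with the $r_0$- and $r_1$-surgeries: it is $\min(t,2-t)\,|r_1-r_0|\le2$.

The proof converts the genus $1$ local computation into a question about vector bundles on a nodal cubic curve.
\end{abstract}
\maketitle
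\tableofcontents

\section{Introduction}

The surgery exact triangle of Ozsv\'ath and Szab\'o relates the Heegaard Floer homology groups of three Dehn fillings whose slopes are pairwise at distance one. They also proved versions for the slopes $(0,n,\infty)$ and $(0,1/n,\infty)$ \cite[Section 9]{OS2}; compare \cite{HM}. Abouzaid and Manolescu \cite{AM} recently proved the distance one triangle over $\Z$ with canonical orientations.

Nahm \cite{N2}, building on \cite{N1}, constructed triangles over $\Z/2\Z$ for the slopes $(0,p/q,\infty)$ with $p/q>0$. For each slope he obtains $p$ triangles. Their third terms $\HFK_{p,q,k}(Y,K)$, $0\le k<p$, resemble the $2k/p$-modified knot Floer homology of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS}, but differ from it in general. To our knowledge these are the most general triangles of this kind so far.

In this paper we allow any three slopes, we work with signs, and we determine which versions of knot Floer homology can be the third term. Throughout, $\kk$ is $\Z$ or a field, and $R=\kk\llbracket U\rrbracket$. For positive integers $n$ and $N$, put
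\[
\cP(n,N)=\bigoplus_{i=0}^{\min(n,N)-1}R[\Z/s_i\Z],\qquad s_i=\lceil (n-i)/N\rceil .
\]
This module has rank $n$. Twisted coefficients on a Dehn filling are always twisted along the core of the filling.

\begin{thm}[Any three slopes]\label{thm:three}
Let $M$ be a compact, connected, oriented $3$-manifold with torus boundary. Let $\gamma_0,\gamma_1,\gamma_2$ be distinct slopes, in the same cyclic order as the surgery slopes $0,1,\infty$. Choose orientations and positive integers $n_i$ with $n_0\gamma_0+n_1\gamma_1+n_2\gamma_2=0$, and let $N_i=n_{i+1}|\gamma_i\cdot\gamma_{i+1}|$, with indices modulo $3$. Then there is a $\Z\llbracket U\rrbracket$-linear exact triangle
\[
H_0\to H_1\to H_2\to H_0,\qquad H_i=\tHF\bigl(M(\gamma_i);\cP(n_i,N_i)\bigr).
\]
\end{thm}

\begin{rem}
The group $H_i$ is just $n_i$ copies of $\HF(M(\gamma_i))$ unless $\gamma_i$ is the rational longitude and $n_i>N_i$ (Lemma~\ref{lem:untwist}). In particular, any three primitive classes with sum zero give an untwisted triangle, whatever their intersection numbers. For example, every framed knot has an exact triangle $\HF(Y_{1/3})\to\HF(Y_{2/3})\to\HF(Y)$.
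\end{rem}

From now on, $K$ is an oriented, framed knot in a closed, oriented $3$-manifold $Y$, and $Y_r$ is its $r$-surgery. The next theorem reduces modulo $2$ to \cite[Theorem 1.3]{N2} for positive slopes.

\begin{thm}[Nahm's triangles over $\Z$]\label{thm:nahm}
Let $p,q$ be coprime positive integers and $0\le k<p$. There are $\Z\llbracket U\rrbracket$-linear exact triangles
\begin{gather*}
\tHF(Y_0;\cP(q,p))\to\HF(Y_{p/q})\to\HFK_{p,q,k}(Y,K)\to\tHF(Y_0;\cP(q,p)),\\
\HF(Y_{-p/q})\to\tHF(Y_0;\cP(q,p))\to\HFK_{p,q,k}(Y,K)\to\HF(Y_{-p/q}).
\end{gather*}
\end{thm}

For the general case, fix rational numbers $r_0<r_1$, with $r_i=p_i/q_i$ in lowest terms and $q_i>0$. Fix a positive common multiple $N$ of $q_0$ and $q_1$, and put
\begin{equation}\label{eq:ranks}
n_0=N/q_0,\qquad n_1=N/q_1,\qquad n=N(r_1-r_0).
\end{equation}
Coefficient modules $E$ and the groups $\HFK(Y,K;E)$ are defined in Subsection~\ref{sub:coeff}.

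\begin{thm}[Knot Floer coefficients]\label{thm:general}
Let $\kk$ be any field and let $E$ be a coefficient module of rank $n$.
\begin{enumerate}
\item If $E$ is generated by $N$ elements over $R[W,Z]$, then every framed knot has an $R$-linear exact triangle
\begin{equation}\label{eq:main}
\tHF(Y_{r_0};R[\Z/n_0\Z])\to\tHF(Y_{r_1};R[\Z/n_1\Z])\to\HFK(Y,K;E)\to\cdots .
\end{equation}
\item If $\dim_\kk E/(W,Z)E>N$, then for some framing of the right handed trefoil these three modules fit into no exact triangle. The same holds with any other twisted coefficients of ranks $n_0$ and $n_1$.
\end{enumerate}
So if $E$ is a $\kk\llbracket W,Z\rrbracket$-module, then \eqref{eq:main} exists for all framed knots if and only if $E$ is generated by $N$ elements.
\end{thm}

\begin{cor}[$t$-modified knot Floer homology]\label{cor:t}
Let $\kk$ be a field, $0<k<n$, and $t=2k/n$. The triangle \eqref{eq:main} with third term $t\HFK(Y,K)^{\oplus\gcd(k,n)}$ exists for all framed knots if and only if
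\[
\min(t,2-t)\,(r_1-r_0)\le2 .
\]
For the slopes $(0,p/q,\infty)$ and $N=q$, the condition is $\min(k,p-k)\le q$.
\end{cor}

Every rational $t\in(0,2)$ occurs here for a suitable $N$.

\begin{rem}[Other versions, and finite fields]
Theorems~\ref{thm:three} and~\ref{thm:nahm}, and Theorem~\ref{thm:general}(1) for infinite $\kk$, come from acyclic iterated mapping cones of finite free complexes. They therefore hold in the hat, plus, and infinity versions, and after any change of the ground ring. For a finite field, we construct such a cone over a finite extension and then descend the exact triangle of modules (Appendix~\ref{app:finite}). In that case we do not identify the maps over $\kk$ with polygon counts.
\end{rem}

We leave the following open.

\begin{question}
Does Theorem~\ref{thm:general}(1) hold over $\Z$ for every such $E$? What is the analogous condition when two or three of the terms are knot Floer groups?
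\end{question}

\subsection{Idea of the proof}

Like \cite{N2}, we apply the triangle detection lemma to a stabilized genus $1$ diagram. There are three further ingredients.

First, modulo $U$, triangle counts in the torus compute compositions of maps of sheaves on a nodal cubic. Lines of finite slope become vector bundles, and the coefficient module becomes a torsion sheaf. This is a form of the mirror symmetry of Polishchuk and Zaslow \cite{PZ} and of Lekili and Perutz \cite{LP2}; we check the part we need directly. We then show that every short exact sequence of these sheaves gives a surgery exact triangle.

Second, we never solve the equations over $R$ explicitly. We lift two of the three coefficient systems and let the equations determine the third. This loses nothing, because twisting affects only one filling of a given manifold. A related use of twisting, by signs, appears in \cite{AM}.

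Third, the short exact sequences come from general position. Over a field, we use Serre duality and the irreducibility of the stack of bundles; compare \cite[Theorem 6.1]{Ra} for smooth elliptic curves. Over $\Z$, we use the Bruhat decomposition to pass from a solution over $\overline{\mathbb Q}$ to an integral one.

\subsection{Coefficient modules}\label{sub:coeff}

\begin{defn}
A \emph{coefficient module} is a finite free $R$-module $E$ with commuting endomorphisms $W,Z$ such that $WZ=U$ and $Z$ is nilpotent on $\bar E=E/UE$. We let $\HFK(Y,K;E)$ be the homology of the knot Floer complex with coefficients in $E$, where a disk $\cD$ acts by $W^{n_w(\cD)}Z^{n_z(\cD)}$.

We call $E$ \emph{invertible} if $W$ is invertible. It is then a local system on a circle with monodromy $W$, and the group for the core of a filling $Y'$ is the twisted group $\tHF(Y';E)$.
\end{defn}

Nahm's group $\HFK_{p,q,k}$ is the case $E=E_{p,q,k}$. After shifting his indices, this module has a basis $e_j$, $j\in\Z/p\Z$, with
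\begin{equation}\label{eq:Epqk}
We_j=Ue_{j+q}\ \text{ if } j\equiv-k,\dots,-1\pmod p,\qquad We_j=e_{j+q}\ \text{ otherwise}.
\end{equation}
The module $\kk\llbracket U^{1/n}\rrbracket$, with $W=U^{k/n}$ and $Z=U^{1-k/n}$, gives $\gcd(k,n)$ copies of $t\HFK$ for $t=2k/n$. It needs exactly $\min(k,n-k)$ generators, so Corollary~\ref{cor:t} follows from Theorem~\ref{thm:general}.

\subsection{Organization}
Section~\ref{sec:hf} recalls the polygon maps. Section~\ref{sec:local} states the two local results and deduces the exact triangles from them. Section~\ref{sec:sheaves} compares triangles with sheaves, Section~\ref{sec:hat} constructs the short exact sequences, and Section~\ref{sec:minus} lifts them to Floer homology. Section~\ref{sec:examples} proves Theorem~\ref{thm:general}(2). The appendices treat signs, positivity, and finite fields.

\section{Heegaard Floer homology with local systems}\label{sec:hf}

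We use the local systems of Zemke \cite{Ze} and Nahm \cite[Section 2]{N2}, with signs. Orient each Heegaard torus and give it a Lie group Spin structure. This orients the moduli spaces of polygons, and the signed counts satisfy the $A_\infty$-relations \cite{Se,AM}. All diagrams are weakly admissible with respect to a basepoint $z$.

An attaching curve $\bb$ carries a coefficient module $E$, with monodromy $\phi=W$ across a short oriented arc $A$. If $E$ is not invertible, then $A$ runs from $z$ to a point $w$ and meets only $\bb$ and its translates. The complex $\CF(\bb_0^{E_0},\bb_1^{E_1})$ has one copy of $\Hom_R(E_0,E_1)$ for each intersection point. A two-chain $\cD$ of index $2-d$ contributes
\begin{equation}\label{eq:weight}
\#\mathcal M(\cD)\,U^{n_z(\cD)}\,\phi_d^{a_d}e_d\,\phi_{d-1}^{a_{d-1}}\cdots e_1\phi_0^{a_0},\qquad a_i=\#(A_i\cap\partial_{\bb_i}\cD),
\end{equation}
to $\mu_d(e_1\mathbf x_1,\dots,e_d\mathbf x_d)$. If just one module is not invertible, its exponent is $n_w-n_z$, and $U^{n_z}\phi^{n_w-n_z}=W^{n_w}Z^{n_z}$. Thus $\CF(\ba,\bb^E)$ computes $\HFK(Y,K;E)$. A hat denotes reduction modulo $U$.

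In a \emph{standard translate} $\bb'$ of $\bb$, each circle meets its original in two points $\theta^\pm$, and bounds with it two thin bigons from $\theta^+$ to $\theta^-$. On the circle that meets $A$, one bigon is \emph{short}: the arc $A$ crosses it, from $\bb$ to $\bb'$, and no curve other than a translate meets it. The other bigon is \emph{long}. Let $\Theta^+$ be the top generator, and let $\Theta^-$ be obtained from it by switching to $\theta^-$ on this circle. Then
\begin{equation}\label{eq:mu1}
\mu_1(e\Theta^+)=\pm(\phi^{-1}e\phi-e)\,\Theta^- .
\end{equation}

If $\bb$ and $\bb'$ carry a non-invertible $E$, then at generators containing the point $\theta^+$ of this circle we allow only coefficients in
\[
\Lambda=\{e\in\End_R(E):\phi^{-1}e\phi\in\End_R(E)\}.
\]
Appendix~\ref{app:pos} shows that $\mu_d$ is then defined over $R$, provided that at most two of the curves involved carry $E$. Suppose $e\Theta^+$ is a cycle modulo $U$. Then $e'=\phi^{-1}e\phi$ agrees with $e$ modulo $U$. Since $eW=We'$ and $Ze=e'Z$, the reduction $\bar e$ commutes with $W$ and $Z$.

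\begin{lem}\label{lem:unit}
If $e\Theta^+$ is a cycle modulo $U$ and $\bar e$ is invertible, then $\mu_2(-,e\Theta^+)\colon\widehat{CF}(\ba,\bb^E)\to\widehat{CF}(\ba,\bb'^E)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By Appendix~\ref{app:pos}, the weight of a triangle is a product of $e$ and nonnegative powers of $U,W,Z$ (or $W^{-1}$, if $E$ is invertible). So modulo $U$ the map is $\bar e\circ\mu_2(-,\mathrm{Id}\,\Theta^+)$. Filter by the powers of $Z$. On the associated graded complex only triangles with $n_z=0$ count. The usual area filtration \cite[Section 9]{OS1} shows that the map is the nearest point map, up to signs, plus lower order terms.
\end{proof}

\begin{lem}\label{lem:untwist}
If $\gamma$ is not the rational longitude of $M$ and $E$ is invertible, then $\tHF(M(\gamma);E)\cong\HF(M(\gamma))\otimes_RE$. The same holds for the chain complexes.
\end{lem}

\begin{proof}
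A closed surface that meets the core with nonzero intersection number would show that a multiple of $\gamma$ bounds in $M$. Hence the exponent of $\phi$ vanishes on periodic domains. For a disk from $\mathbf x$ to $\mathbf y$ it therefore has the form $a(\mathbf y)-a(\mathbf x)$. Rescale each $\mathbf x$ by $\phi^{a(\mathbf x)}$.
\end{proof}

\section{The main local computation}\label{sec:local}

\subsection{The genus $1$ Heegaard diagram}

Fix $r_0<r_1$ and $N$ as in \eqref{eq:ranks}. In $\mathbb T^2=\mathbb R^2/\Z^2$, let $\beta_2$ be the image of the vertical axis. Let $\beta_0$ and $\beta_1$ be straight circles of slopes $r_0$ and $r_1$, passing just below and just above the origin respectively. Put $z=(\varepsilon,0)$ and $w=(-\varepsilon,0)$, with $\varepsilon$ much smaller than the distances from the origin to $\beta_0$ and $\beta_1$. A nonzero cornerless two-chain with $n_z=0$ has opposite signs in the regions reached from $z$ by crossing $\beta_1$ and $\beta_2$. So the diagram is weakly admissible.

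As in \cite[Lemma 9.2]{OS2} and \cite[Section 3.4]{N2}, the framed knot has a weakly admissible diagram $(\Sigma,\ba,\bb_0,\bb_1,\bb_2,z)$ of the following form. We have $\Sigma=\mathbb T^2\#\bar\Sigma$, with the neck next to $z$, and $\bb_i=\beta_i\cup\bar\bb_i$, where the $\bar\bb_i$ are translates of each other. The pair $(\ba,\bb_i)$ represents $Y_{r_i}$ for $i=0,1$, and $(\ba,\bb_2,w,z)$ represents $(Y,K)$. We equip $\bb_0,\bb_1$ with invertible modules $E_0,E_1$, and $\bb_2$ with $E_2=E$.

We identify a point of $\beta_i\cap\beta_j$ with its product with the top generator on $\bar\Sigma$. Linear combinations of such generators are called \emph{stabilized}; they form a submodule $\CF(\beta_i^{E_i},\beta_j^{E_j})$. The following is proved in Appendix~\ref{app:signs}.

\begin{prop}[Stabilization]\label{prop:stab}
There is a sign $\epsilon=\pm1$ for which the following hold when the neck is long enough. Any curve may be replaced by a standard translate. Each sign $\pm$ depends only on the ordered curves.
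\begin{enumerate}
\item Between different slopes, $\mu_1=0$. For each cyclic permutation of $(\beta_0,\beta_1,\beta_2)$, the product of stabilized elements is stabilized. It is a sum over the triangles $T$ in $\mathbb T^2$, with weights as in \eqref{eq:weight} and integer counts $c(T)$.
\item If $n_z(T)=0$ or $n_w(T)=0$, then $c(T)=\pm\epsilon^{n_z(T)}$.
\item Modulo $U$, the value of $\mu_3$ on three stabilized elements that go once around the slopes has the form $e\Theta^+$.
\item For stabilized $\psi$, we have $\mu_2(e\Theta^+,\psi)=\pm\psi e$ and $\mu_2(\psi,e\Theta^+)=\pm e\psi$. For the curves $(\beta_1,\beta_0,\beta_1')$, the coefficient of $\Theta^-$ in $\mu_2(\sum o_\theta\theta,\sum\psi_\theta\theta)$ is $\pm\sum_\theta\psi_\theta o_\theta$.
\end{enumerate}
\end{prop}

\subsection{Sheaves on the nodal cubic}

Let $C$ be obtained from $\mathbb P^1_\kk$, with coordinate $\tau$, by identifying $0$ and $\infty$. Its dualizing sheaf is trivial. Put $\cA=\kk[W,Z]/(WZ)$. There is an \'etale map $\pi\colon\operatorname{Spec}\cA\to C$, given by $\tau=Z$ on one axis and $\tau=1/W$ on the other.

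Make $\bar E$ an $\cA$-module, with $Z$ acting as $\epsilon Z$, and put $\cT(E)=\pi_*\bar E$. Since $Z$ is nilpotent, $\pi$ embeds the support of $\bar E$. So subsheaves and endomorphisms of $\cT(E)$ are the same as those of the module $\bar E$. The sheaf $\cT(E)$ is perfect: $E$ has a finite projective resolution over the regular ring $R[W,Z]/(WZ-U)$, and it stays exact modulo $U$.

Now let $\beta$ be a straight circle of slope $r=p/q$ that misses the origin, and let $L$ be a local system of finite free $\kk$-modules on it. The circle $\beta_2$ cuts $\beta$ into $q$ segments. Lift a segment to the graph of $\ell\colon[0,1]\to\mathbb R$, and assign to it the bundle
\[
\cO(d\cdot\infty)\otimes L\ \text{ on }\mathbb P^1,\qquad d=\lfloor\ell(1)\rfloor-\lfloor\ell(0)\rfloor .
\]
Using the generators $1$ and $\tau^d$, identify its fibers at $0$ and $\infty$ with the stalks of $L$ at the left and right ends of the segment. Both fibers of the direct sum over all segments become
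\[
F(L)=\bigoplus_{\xi\in\beta\cap\beta_2}L_\xi .
\]
Gluing them gives a vector bundle $\cS_r(L)$ on $C$, of rank $q\rk L$ and degree $p\rk L$. These are band bundles in the sense of \cite{DG}.

By construction $\cS_r$ is exact, $\pi^*\cS_r(L)=F(L)\otimes\cA$, and $\cS_r(L)^\vee\cong\cS_{-r}(L^*)$. Tensoring $\cS_r(L)$ with a line bundle of degree $d$ gives a bundle $\cS_{r+d}(L')$.

\subsection{The statement}

Let $E$ have rank $n$. We study exact sequences
\begin{equation}\label{eq:ses}
0\to\cS_{r_0}(L_0)\xrightarrow{\psi_0}\cS_{r_1}(L_1)\xrightarrow{\psi_1}\cT(E)\to0,\qquad\rk L_i=n_i .
\end{equation}
We call the three sheaves $\cE_0,\cE_1,\cE_2$, and the extension class $\psi_2\in\Ext^1(\cE_2,\cE_0)$.

\begin{thm}[Main local computation]\label{thm:local}
Suppose that a sequence \eqref{eq:ses} exists over $\kk$. Let $\{i,j\}=\{0,1\}$, and let $E_j$ be an invertible module with $\bar E_j=L_j$. Then there are an invertible module $E_i$ with $\bar E_i\cong L_i$ and an exact triangle
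\[
\tHF(Y_{r_0};E_0)\to\tHF(Y_{r_1};E_1)\to\HFK(Y,K;E)\to\tHF(Y_{r_0};E_0),
\]
which comes from an acyclic iterated mapping cone.
\end{thm}

\begin{thm}[Existence of sequences]\label{thm:exist}
For either value of $\epsilon$, a sequence \eqref{eq:ses} exists in each of the following cases.
\begin{enumerate}
\item $\kk=\Z$ and $E=\cP(n,N)$.
\item $\kk=\Z$, $(r_0,r_1)$ is $(0,p/q)$ or $(-p/q,0)$, $N=q$, and $E=E_{p,q,k}$. We may require either that the local system of slope $0$ is $\cP(q,p)/U$, or that the other one is trivial.
\item $\kk$ is a field and $E$ is generated by $N$ elements. For either chosen $j$, we may require $L_j=\kk[\Z/n_j\Z]$. If $\kk$ is finite, we allow a finite extension of $\kk$.
\end{enumerate}
\end{thm}

\subsection{Recovering Theorems~\ref{thm:three}, \ref{thm:nahm}, and \ref{thm:general}(1)}

For Theorem~\ref{thm:three}, relabel cyclically so that neither $\gamma_0$ nor $\gamma_1$ is the rational longitude. Let $Y=M(\gamma_2)$, and choose any framing of the core. Then \eqref{eq:ranks} holds with $N=N_2$ and $n=n_2$. Apply Theorem~\ref{thm:local} to the sequence of Theorem~\ref{thm:exist}(1). By Lemma~\ref{lem:untwist}, the first two terms depend only on the ranks of their coefficients.

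For the other two theorems, choose $i\in\{0,1\}$ so that $r_i$ is not the rational longitude. Use Theorem~\ref{thm:exist}(2) or (3) to prescribe $L_j$, and take $E_j$ to be the module in the statement. Lemma~\ref{lem:untwist} lets us replace the module $E_i$ from Theorem~\ref{thm:local} by the one in the statement. For a finite field, finish with Appendix~\ref{app:finite}.

\section{Local systems and vector bundles}\label{sec:sheaves}

\subsection{Triangle counting maps}

Here $L_0,L_1$ are arbitrary, $\cE_i=\cS_{r_i}(L_i)$ for $i=0,1$, and $\cE_2=\cT(E)$.

\begin{prop}\label{prop:dict}
\begin{enumerate}
\item The functor $\cS_r$ is fully faithful, and $\Hom(\cE_1,\cE_0)=0$.
\item For $i<j$, the module $\widehat{CF}(\beta_i,\beta_j)$ is naturally $\Hom(\cE_i,\cE_j)$, and $\widehat{CF}(\beta_j,\beta_i)$ is naturally $\Ext^1(\cE_j,\cE_i)$. The Serre pairing is $\sum_x\tr(e_xe'_x)$, summed over intersection points.
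\item Up to overall signs, the three products of Proposition~\ref{prop:stab}(1) reduce modulo $U$ to compositions.
\end{enumerate}
\end{prop}

\begin{proof}
A map $\cS_r(L)\to\cS_{r'}(L')$ is a matrix of polynomials in $\tau$ that respects the gluing. For lifts $\ell,\ell'$ of the two circles to lines in the plane, put
\[
h(m)=\lfloor\ell'(m)\rfloor-\lfloor\ell(m)\rfloor,\qquad m\in\Z .
\]
The monomials allowed in the matrix correspond to triples $(\ell,\ell',[m,m+1])$, up to $\Z^2$, with $h(m)\le0\le h(m+1)$. Such a triple gives the monomial $\tau^{-h(m)}$ in the entry for the two segments over $[m,m+1]$. It reads $Z^{-h(m)}$ at the left end and $W^{h(m+1)}$ at the right end.

The gluing condition says that if $h(m)=0$, then the coefficients of $[m-1,m]$ and $[m,m+1]$ agree under parallel transport. An interval that is not allowed has coefficient zero. So maps are indexed by maximal runs of intervals joined at zeros of $h$, all of which are allowed. A finite run $[a,b]$ qualifies exactly when $h(a)<0<h(b)$.

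If $r>r'$, no run qualifies. If the lines are parallel and distinct, a lattice point lies between them. Then $h$ is periodic, is nonzero somewhere, and never changes sign, so again no run qualifies. If $\ell=\ell'$, the single infinite run gives the maps of local systems. This proves (1).

If $r<r'$, there is exactly one qualifying run $[a,b]$ for each intersection point $\theta$. This identifies $\Hom(\cE_0,\cE_1)$ with $\widehat{CF}(\beta_0,\beta_1)$. The pullback to $\cA$ of the map for $\theta$ has one term for each $a\le m\le b$. This term goes from the stalk at $\ell(m)$ to the stalk at $\ell'(m)$, with weight
\begin{equation}\label{eq:run}
Z^{-h(a)}\ \ (m=a),\qquad1\ \ (a<m<b),\qquad W^{h(b)}\ \ (m=b).
\end{equation}
By adjunction, $\Hom(\cE_i,\cE_2)=\Hom_\kk(F(L_i),\bar E)=\widehat{CF}(\beta_i,\beta_2)$.

The triangles with vertex $\theta$ are cut out by $\ell$, $\ell'$, and the vertical line at some $m\in\Z$. Such a triangle has $n_w-n_z=h(m)$. Moreover, $\min(n_w,n_z)$ is the sum of $|h(m')|$ over the integers $m'$ strictly between $\theta$ and $m$. So it survives modulo $U$ exactly when $a\le m\le b$, and its weight is then \eqref{eq:run}. With Proposition~\ref{prop:stab}(2), this proves (3) for the order $(\beta_0,\beta_1,\beta_2)$.

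Finally, define the identifications with $\Ext^1$ by duality on $C$. Since the trace is cyclic, the three products come from one trilinear form, up to sign. The same is true of the three compositions.
\end{proof}

\subsection{A determinant criterion}\label{sub:det}

Let $\{i,j\}=\{0,1\}$, and fix $L_j$ and $E$, of ranks $n_j$ and $n$. If $i=0$, let $f\in\Hom(\cE_1,\cE_2)$ and let $V_f$ be its kernel. If $i=1$, let $f\in\Ext^1(\cE_2,\cE_0)$ and let $V_f$ be the extension.

For a local system $L$ on $\beta_i$, composition with $f$ is a map $(L^*)^{q_in}\to(L^*)^{q_in}$. It is given by a square matrix $\bar M$ over $\kk[y^{\pm1}]$, independent of $L$, where $y$ acts by the monodromy. Let $\bar Q$ be the quotient of $\kk[y^{\pm1}]^{q_in}$ by the rows of $\bar M$. Taking kernels gives
\begin{equation}\label{eq:rep}
\Hom(\cS_{r_i}(L),V_f)=\Hom_{\kk[y^{\pm1}]}(\bar Q,L^*).
\end{equation}

\begin{lem}\label{lem:det}
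The following are equivalent.
\begin{enumerate}
\item Up to a unit, $\det\bar M$ is a monic polynomial of degree $n_i$ with unit constant term.
\item On every geometric fiber, $V_f\cong\cS_{r_i}(L)$ for some $L$ of rank $n_i$.
\item $f$ is the class $\psi_{i+1}$ of a sequence \eqref{eq:ses} over $\kk$.
\end{enumerate}
In that case $\bar Q\cong L_i^*$, and $\psi_i$ corresponds to this isomorphism under \eqref{eq:rep}.
\end{lem}

\begin{proof}
The sheaves are flat over $\kk$, so (3) implies (2). Assume (2). By \eqref{eq:rep} and full faithfulness, each geometric fiber of $\bar Q$ has the same maps to finite length modules as $L^*$. It is therefore isomorphic to $L^*$. So the highest and lowest exponents of $\det\bar M$ differ by $n_i$ over every residue field. This gives (1).

Assume (1). Then $\bar Q$ is free of rank $n_i$ over $\kk$. Put $L_i=\bar Q^*$, and let $\psi\colon\cS_{r_i}(L_i)\to V_f$ correspond to the identity. We check that the resulting complex is exact on each geometric fiber.

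Write $S_y$ for the bundle of slope $r_i$ given by the rank one local system with monodromy $y$. For general $y$ the matrix $\bar M$ is invertible. Hence $\Hom(S_y,V_f)=0$, and $f$ is onto if $i=0$. So $V_f$ has rank $N$ and degree $Nr_i$, and it suffices to show that $\psi$ is injective.

Put $\chi(G)=\chi(S_y,G)=q_i\deg G-p_i\rk G$. Any subsheaf $G$ of $V_f$, or of a bundle $\cS_{r_i}(L)$, has $\Hom(S_y,G)=0$ for general $y$. So $\chi(G)\le0$. Applying this to the kernel $G'$ and the image of $\psi$ gives $\chi(G')=0$.

Suppose $G'\ne0$. Filter $L_i$ with quotients of rank one, and let $G''$ be the first nonzero intersection of $G'$ with the induced filtration. The same inequality gives $\chi(G'')=0$, and $G''$ embeds in some $S_{y'}$. As $p_i$ and $q_i$ are coprime, $G''\cong S_{y'}$. But composition with $\psi$ is injective on maps from $S_{y'}$, by \eqref{eq:rep}. This is a contradiction.
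\end{proof}

\section{The hat version}\label{sec:hat}

In this section we prove Theorem~\ref{thm:exist}.

\subsection{Coefficients in a field}

First let $\kk$ be algebraically closed, and let $\mathcal B$ be the smooth stack of vector bundles on $C$ of rank $N$ and degree $Nr$. The determinant map on $\mathcal B$ is smooth, and the tangent space to a fiber is the kernel of $\tr\colon\Ext^1(V,V)\to H^1(\cO)$. The fibers are irreducible. Indeed, after a large twist every bundle is an extension of its determinant by $\cO^{N-1}$.

\begin{lem}\label{lem:open}
The bundles $\cS_r(L)$ form an open substack of $\mathcal B$ that meets every fiber of the determinant.
\end{lem}

\begin{proof}
Put $V=\cS_r(L)$. The map $\Ext^1(L,L)\to\Ext^1(V,V)$ is injective, because $\cS_r$ is exact and fully faithful. Both spaces have dimension $\dim\End(L)$. So the family over the space of monodromies is smooth over $\mathcal B$, and its image is open. Tensoring with degree zero line bundles reaches every determinant.
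\end{proof}

\begin{lem}\label{lem:generic}
Let $f\colon\cE_1\to\cE_2$ be onto. Suppose that only scalar endomorphisms of $\cE_1$ preserve $\ker f$. Then a general map $\cE_1\to\cE_2$ satisfies Lemma~\ref{lem:det}(2).
\end{lem}

\begin{proof}
The kernel of a surjection is torsion free and perfect, hence locally free. Its determinant does not depend on the surjection. So the space of surjections maps to one fiber of the determinant on $\mathcal B$.

Let $V=\ker f$, with inclusion $\iota$ and extension class $\delta\in\Ext^1(\cE_2,V)$. The derivative at $f$ sends $f'$ to $\pm\delta f'\iota\in\Ext^1(V,V)$. Suppose $b\in\End(V)$ annihilates the image under Serre duality. Then $\iota b\delta=0$, so $\iota b$ extends to an endomorphism of $\cE_1$. This endomorphism preserves $V$, so $b$ is a scalar.

The image of the derivative is therefore the whole kernel of the trace, and the map to the fiber is smooth at $f$. Its image contains a nonempty open set. By irreducibility, this set meets the open substack of Lemma~\ref{lem:open}.
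\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(3)]
Let $j=1$, and assume for now that $\kk$ is algebraically closed. The space $F=F(L_1)$ has dimension $N$. It consists of $q_1$ copies of $\End(\cE_1)=\kk[y]/(y^{n_1}-1)$.

For each $0<s<N$, some $s$-dimensional subspace $S_0\subset F$ is preserved only by the scalars in $\End(\cE_1)$. This is clear if $n_1=1$. Otherwise take the polynomials of degree less than $d_a$ in the $a$th copy, where $\sum d_a=s$ and $0<d_1<n_1$. An element $b$ that preserves $S_0$ has degree $d<d_1$. If $d>0$, then $by^{d_1-d}$ has degree $d_1$, which is impossible.

Choose a linear map $f_0\colon F\to\bar E$ whose image generates $\bar E$. It defines a surjection $\cE_1\to\cE_2$. Consider the algebra
\[
\mathfrak B=\{b\in\End_\kk(F):f_0b=af_0\text{ for some }a\in\End_\cA(\bar E)\}.
\]
If $\mathfrak B\ne\End_\kk(F)$, then by Burnside's theorem it preserves a proper nonzero subspace $S$. Choose $S_0$ as above and $g\in GL(F)$ with $gS_0=S$. An endomorphism $b$ of $\cE_1$ that preserves $\ker(f_0g)$ has $gbg^{-1}\in\mathfrak B$. So it preserves $S_0$ and is a scalar, and Lemma~\ref{lem:generic} applies.

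If $\mathfrak B=\End_\kk(F)$, then the kernel of $F\otimes\cA\to\bar E$ is $F\otimes I$ for an ideal $I$. So $\ker f_0=\mathcal I\cE_1$ for an ideal sheaf $\mathcal I$. This ideal sheaf is invertible, because $\ker f_0$ is locally free. Hence $\ker f_0$ already has the form $\cS_{r_0}(L_0)$.

For $j=0$, put $\cE_2^\vee=\mathcal Ext^1(\cE_2,\cO)$. Locally $\cE_2$ has a square presentation matrix of size at most $N$, and the transpose presents $\cE_2^\vee$. So $\cE_2^\vee$ is again perfect and generated by $N$ elements. Apply the case $j=1$ to it, with slopes $(-r_1,-r_0)$, and dualize the resulting sequence.

Finally, let $\kk$ be any field. By Lemma~\ref{lem:open}, the classes $f$ that satisfy Lemma~\ref{lem:det}(2) form an open subset of an affine space. We have shown that it is nonempty. It has a $\kk$-point if $\kk$ is infinite, and a point over a finite extension otherwise. Lemma~\ref{lem:det}(3) completes the proof.
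\end{proof}

\subsection{The modules $E_{p,q,k}$}

The map $f$ below is Nahm's cycle $\psi^k_{r\infty}$ modulo $U$, in our indexing.

\begin{proof}[Proof of Theorem~\ref{thm:exist}(2)]
Let $(r_0,r_1)=(0,p/q)$. Let $L_1$ have rank one, with parallel transport $\pm1$ along each of the $q$ segments. The triangles are indexed by $j\in\Z$, so that $h(m)=\lfloor j/q\rfloor$ and increasing $m$ by one increases $j$ by $p$. The vertex on $\beta_0\cap\beta_1$ is determined by $j\bmod p$, and the vertex $\xi_j\in\beta_1\cap\beta_2$ by $j\bmod q$. The triangles that survive modulo $U$ are those with $-p\le j<p+q$.

Put $v_j=1$ if $j$ is congruent modulo $q$ to one of $-k,\dots,p-k-1$, and $v_j=0$ otherwise. Define $f(\xi_j)=v_je_j$ for $0\le j<q$. The $j$th triangle applies $W^{\lfloor j/q\rfloor}$ to $f(\xi_j)$ if $j\ge0$, and $(\epsilon Z)^{-\lfloor j/q\rfloor}$ if $j<0$. By \eqref{eq:Epqk}, the result is $\pm v_je_j$ for $-k\le j<p+q-k$, and zero for the other $j$. So $\bar M$ is diagonal.

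Let $c=i-k$ with $0\le i<p$. The entry for $c$ collects the terms $j=c,c+p,\dots,c+s_ip$, where $s_i=\lceil(q-i)/p\rceil$. The first and the last have $v_j=1$. Any others lie in $[p-k,q-k)$ and have $v_j=0$. Up to a unit, the entry is therefore $1$ if $s_i=0$, and $y^{s_i}\pm1$ otherwise. Since $\sum s_i=q$, Lemma~\ref{lem:det} gives a sequence for every choice of $L_1$, including the trivial one.

The sign in $y^{s_i}\pm1$ is multiplied by the parallel transports along the segments that start at $\xi_c,\dots,\xi_{c+(s_i-1)p}$. These indices lie in $[-k,q-k)$, so different $i$ use different segments. We can thus choose $L_1$ to make every nontrivial entry $y^{s_i}-1$. Then $L_0\cong\cP(q,p)/U$.

For negative slopes, dualize both sequences. Duality gives $\cT(E)^\vee\cong\cT(E^*)$, and $E_{p,q,k}\cong E_{p,q,k}^*$ by $e_j\mapsto e^*_{q-1-k-j}$.
\end{proof}

\subsection{Arbitrary slopes over $\Z$}

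Write $r=a+v/N$ with $a,v\in\Z$ and $0\le v<N$. For a $v$-element subset $I\subset\{1,\dots,N\}$, take the sum of $N$ line bundles on $\mathbb P^1$, of degree $a+1$ for indices in $I$ and degree $a$ for the others. Let $V_r(I,g)$ be obtained by gluing its fiber at $\infty$ to its fiber at $0$ by $g\in GL_N$.

Write $[v]=\{1,\dots,v\}$. Let $B$ be the group of upper triangular matrices, $P_v$ the stabilizer of the span of the first $v$ basis vectors, and $\sigma_v$ the permutation matrix of $i\mapsto i-v\bmod N$.

\begin{lem}\label{lem:cell}
If $g\in B(\Z)\sigma_vB(\Z)$, then $V_r([v],g)\cong\cS_r(L)$ for some $L$ over $\Z$. Conversely, if $V_r([v],g)\cong\cS_r(L)$ over $\overline{\mathbb Q}$, then $g\in lB\sigma_vBl^{-1}$ for some $l\in P_v$.
\end{lem}

\begin{proof}
Automorphisms of the bundle on $\mathbb P^1$ replace $g$ by $l_0gl_\infty^{-1}$, where $l_0,l_\infty\in P_v$ are any two elements with the same Levi part. Order the segments by decreasing height of their left ends. The bundles $\cS_r(L)$ are then exactly those with $g=b\sigma_v$, where $b$ is block diagonal with blocks of size $\gcd(v,N)$. Over $\overline{\mathbb Q}$ we may take $b$ upper triangular. This proves the converse.

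For the first claim, conjugate so that $g=b\sigma_v$ with $b\in B(\Z)$. We may replace $b$ by its Levi part $b_L$ and then conjugate by $b_L$. This replaces $b$ by $\sigma_vb_L\sigma_v^{-1}\in B(\Z)$. The operation deletes the entries $(i,j)$ with $i\le v<j$, and moves the others to $(i-v,j-v)$ modulo $N$. If $i\le c<j$ for some multiple $c$ of $\gcd(v,N)$, then repeating the operation eventually deletes the entry. So $b$ becomes block diagonal. (This is an algebraic form of sliding crossover arrows, as in \cite{HRW}.)
\end{proof}

\begin{lem}\label{lem:bruhat}
Let $x,x_1,x_2$ be permutation matrices. If $x\in Bx_1Bx_2B$ over $\overline{\mathbb Q}$, then the same holds with $B(\Z)$ in place of $B$.
\end{lem}

\begin{proof}
Let $s$ be a simple reflection. The rule $Bx'BsB=Bx'sB$, for $x's$ longer than $x'$, holds over $\Z$ with its usual proof. Also $s\in BsBsB$ over $\Z$, because
\[
s\begin{pmatrix}1&1\\0&1\end{pmatrix}s=\begin{pmatrix}1&1\\0&1\end{pmatrix}s\begin{pmatrix}1&1\\0&-1\end{pmatrix}.
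\]
Hence $x'\in Bx'BsB$ over $\Z$ when $x's$ is shorter than $x'$. So $Bx'BsB$ contains over $\Z$ every permutation that it contains over $\overline{\mathbb Q}$. Induct on the length of $x_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(1)]
Write $r_i=a_i+v_i/N$. By Lemma~\ref{lem:open}, a general $g\in GL_N(\overline{\mathbb Q})$ satisfies the hypothesis of the converse in Lemma~\ref{lem:cell} for both slopes. This gives elements $l_0\in P_{v_0}$ and $l_1\in P_{v_1}$. Let $u$ be the permutation matrix with $l_0^{-1}l_1\in BuB$. Since $u\in P_{v_0}P_{v_1}$, one of the sets $I_0=[v_0]$ and $I_1=u[v_1]$ contains the other.

The sets $B\sigma_{v_0}B$ and $uB\sigma_{v_1}Bu^{-1}$ meet, so $B\sigma_{v_0}BuB$ and $BuB\sigma_{v_1}B$ share a permutation matrix. By Lemma~\ref{lem:bruhat}, there are $b_1,\dots,b_6\in B(\Z)$ with $b_1\sigma_{v_0}b_2ub_3=b_4ub_5\sigma_{v_1}b_6$. Now put
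\[
g=b_4^{-1}b_1\sigma_{v_0}b_2=u\,(b_5\sigma_{v_1}b_6b_3^{-1})\,u^{-1}\in GL_N(\Z).
\]
By Lemma~\ref{lem:cell}, the bundles $V_{r_i}(I_i,\pm g)$ have the form $\cS_{r_i}(L_i)$ over $\Z$.

Because $I_0$ and $I_1$ are nested, the differences between the degrees of corresponding summands take at most two consecutive values. They add up to $n$, so they are the numbers $s_i=\lceil(n-i)/N\rceil$ in some order.

If $n\ge N$, the diagonal matrix with entries $1-\tau^{s_i}$ is the identity at $0$ and minus the identity at $\infty$. It defines an injection $V_{r_0}(I_0,g)\to V_{r_1}(I_1,-g)$ with cokernel $\cT(\cP(n,N))$. If $n<N$, use $n$ entries $1+\tau$ and $N-n$ entries $1$, and glue both bundles by $g$. Then pull back by $\tau\mapsto-\tau$, which only changes signs in the local systems.
\end{proof}

\section{The minus version}\label{sec:minus}

In this section we prove Theorem~\ref{thm:local}. By Proposition~\ref{prop:dict}, the classes $\psi_0,\psi_1,\psi_2$ of \eqref{eq:ses} are stabilized cycles modulo $U$, and their three consecutive products vanish modulo $U$.

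\subsection{Lifting one triangle counting map}\label{sub:lift}

Lift $\psi_{i+1}$ to a stabilized element $f$ over $R$. For an invertible module $E'$ on $\beta_i$, the map $\mu_2(-,f)$ on stabilized elements is given by a square matrix $M$ over $\kk[y^{\pm1}]\llbracket U\rrbracket$, independent of $E'$. It reduces to $\pm\bar M$. Let $Q$ be the quotient of the free module by the rows of $M$. The kernel of $\mu_2(-,f)$ is then $\Hom(Q,E'^*)$.

By Lemma~\ref{lem:det}, $\det\bar M\ne0$, so $Q$ has no $U$-torsion. It is $U$-adically complete, and $Q/UQ\cong L_i^*$. Hence $Q$ is free over $R$. Put $E_i=Q^*$. The identity of $Q$ gives a lift $\tilde\psi_i$ of $\psi_i$ with $\mu_2(\tilde\psi_i,f)=0$ over $R$.

We obtain an iterated mapping cone on the complexes $\CF(\ba,\bb_a^{E_a})$, for $a=i,i+1,i+2$ modulo $3$. Its maps are $\mu_2(-,\tilde\psi_i)$, $\mu_2(-,f)$, and $\mu_3(-,\tilde\psi_i,f)$. We must show that it is acyclic. By Nakayama's lemma, it is enough to do so after setting $U=0$ and passing to the algebraic closure of each residue field of $\kk$. So we assume from now on that $\kk$ is algebraically closed, and we work modulo $U$.

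\subsection{Quadrilateral counting maps}

Extend $\bb_0,\bb_1,\bb_2$ to a long finite sequence $\bb_a$ of standard translates, with slopes periodic modulo $3$. Let $\psi_a$ be the corresponding cycles. By Proposition~\ref{prop:stab}(3),
\[
\mu_3(\psi_a,\psi_{a+1},\psi_{a+2})=c_a\Theta^+ .
\]
This is a cycle, so $c_a$ induces an endomorphism of $\cE_{a\bmod3}$.

\begin{lem}\label{lem:quad}
The endomorphisms $c_a$ are invertible.
\end{lem}

\begin{proof}
We begin with $c_1$. Suppose that its kernel contains a rank one local subsystem $L'\subset L_1$. Embed $L'$ in a Jordan block $L$ of rank greater than $n_1$, and put $L''=L/L'$. We will extend the inclusion $L'\to L_1$ to a map $L\to L_1$. Such a map is injective, which contradicts the choice of rank.

Extend the restriction of $\psi_1$ to $L'$ to an element $\eta\in\Hom(\cS_{r_1}(L),\cE_2)$. Write $o=\mu_2(\eta,\psi_2)$ and $\mu_3(\eta,\psi_2,\psi_3)=e\Theta^+$. The polygon maps are natural in $L$, so both $o$ and $e$ vanish on $L'$. We may therefore regard them as
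\[
o\in\Ext^1(\cS_{r_1}(L''),\cE_0),\qquad e\in\Hom_\kk(L'',L_1).
\]
The $A_\infty$-relation for $(\eta,\psi_2,\psi_3)$, together with \eqref{eq:mu1} and Proposition~\ref{prop:stab}(4), gives
\[
\sum_\theta(\psi_0)_\theta\,o_\theta=\pm(\phi^{-1}e\phi-e).
\]
Compose with a map of local systems $b\colon L_1\to L''$ and take the trace. The right side gives zero. So $\psi_0\circ o\in\Ext^1(\cS_{r_1}(L''),\cE_1)$ pairs to zero with every $\cS_{r_1}(b)$. By full faithfulness and Serre duality, $\psi_0\circ o=0$.

The long exact sequence of \eqref{eq:ses} now gives $o=\mu_2(\eta'',\psi_2)$ for some $\eta''\in\Hom(\cS_{r_1}(L''),\cE_2)$. Subtracting $\eta''$ from $\eta$, we may assume that $\psi_2\circ\eta=0$. Then $\eta=\psi_1\circ\cS_{r_1}(b')$ for some $b'\colon L\to L_1$. Since $\Hom(\cS_{r_1}(L'),\cE_0)=0$, the map $b'$ extends the inclusion. This is the contradiction we wanted, so $c_1$ is invertible.

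The $A_\infty$-relations with four inputs give $\psi_0c_0=\pm c_1\psi_0$ and $c_2\psi_1=\pm\psi_1c_1$. Hence $c_0$ is injective and $c_2$ is surjective, so both are invertible. The same argument applies to the other indices.
\end{proof}

\subsection{Triangle detection}

We use the following lemma \cite[Lemma 4.2]{OS3}, in its signed form \cite[Lemma 7.1]{KM}. Let $C_a$ be complexes, with maps $f\colon C_a\to C_{a+1}$ and $H\colon C_a\to C_{a+2}$ such that
\[
\partial f+f\partial=0,\qquad\partial H+f^2+H\partial=0 .
\]
If each $fH+Hf$ is a quasi-isomorphism, then the iterated cone $C_a\oplus C_{a+1}\oplus C_{a+2}$ is acyclic. For a given $a$, only finitely many indices are needed.

Take $C_a=\widehat{CF}(\ba,\bb_a^{E_a})$, $f=\mu_2(-,\psi_a)$, and $H=\mu_3(-,\psi_a,\psi_{a+1})$, with gradings shifted so that every $\psi_a$ is odd. The $A_\infty$-relations give the two identities. They also show that $fH+Hf$ is homotopic, up to signs, to $\mu_2(-,c_a\Theta^+)$. This map is a quasi-isomorphism by Lemmas~\ref{lem:unit} and~\ref{lem:quad}. So the cone of Subsection~\ref{sub:lift} is acyclic, and Theorem~\ref{thm:local} is proved.

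\section{Examples: the trefoil and sharpness}\label{sec:examples}

Let $\kk$ be a field. For a finitely generated $R$-module $H$, let $\operatorname{gen}H$ be its minimal number of generators, and put $\rho(H)=2\operatorname{gen}H-\rk H$. If $H$ is the homology of a finite free complex, then $\rho(H)$ is the dimension of the hat version.

\begin{lem}\label{lem:rho}
In an exact triangle $H_0\to H_1\to H_2\to H_0$ of such modules, $\rho(H_2)\le\rho(H_0)+\rho(H_1)$.
\end{lem}

\begin{proof}
Let $I\subset H_0$ be the image of $H_2$. Then $2\rk I=\rk H_0+\rk H_2-\rk H_1$. The torsion of $I$ lies in that of $H_0$, so
\[
\operatorname{gen}H_2\le\operatorname{gen}H_1+\operatorname{gen}I\le\operatorname{gen}H_1+\rk I+\operatorname{gen}H_0-\rk H_0 .
\]
Combining the two formulas gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Put $e=\dim E/(W,Z)E$, and suppose $e>N$. Then $n>N$, so $r_1-r_0>1$. Frame the right handed trefoil so that $r_0$ and $r_1$ become slopes $r_0'\in(0,1]$ and $r_1'>1$ in the Seifert framing.

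For $p/q>0$, the $p/q$-surgery on this knot has $\dim\widehat{HF}=p+2\max(0,q-p)$ \cite[Section 9]{OS4}. Neither slope is the rational longitude. By Lemma~\ref{lem:untwist}, the first two terms of \eqref{eq:main} therefore satisfy
\[
\rho(H_0)+\rho(H_1)=N(2-r_0')+Nr_1'=n+2N,
\]
whatever their twisting.

The knot Floer complex has generators $a,b,c$ with $\partial a=Wb+Zc$. So $\rho(H_2)=n+2\dim(\ker W\cap\ker Z)$, where the kernels are taken in $\bar E$. Since $WZ=U$, we have $\ker W=Z\bar E$ and $\ker Z=W\bar E$, and their dimensions add up to $n$. Their sum has codimension $e$, so their intersection has dimension $e$. Thus $\rho(H_2)=n+2e>n+2N$, and Lemma~\ref{lem:rho} excludes a triangle.
\end{proof}

For example, take the slopes $(0,5,\infty)$ and $N=1$. The module $\kk\llbracket U^{1/5}\rrbracket$ with $t=4/5$ needs two generators, so there is no triangle. Its submodule $\kk\llbracket U^{2/5},U^{3/5}\rrbracket\cong E_{5,1,2}$ needs only one. This explains why such submodules appear in \cite{N2}.

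\appendix

\section{Stabilization and signs}\label{app:signs}

We prove Proposition~\ref{prop:stab}. A point of $\beta_i\cap\beta_j$, viewed as a morphism from $\beta_i$ to $\beta_j$, has degree $0$ if $i<j$ and degree $1$ if $i>j$. The points $\theta^+$ and $\theta^-$ have degrees $0$ and $1$. The degree of a generator is the sum of the degrees of its coordinates.

A two-chain $\cD$ with boundary on the $\bb$-curves has a \emph{torus part} in $\mathbb T^2$. The boundary of the torus part is a null-homologous loop, hence null-homotopic. So the torus part is the two-chain of a map from a polygon, plus $\nu[\mathbb T^2]$ for a unique integer $\nu$. The connected sum formula for the index gives
\begin{equation}\label{eq:index}
\mu(\cD)=\deg(\text{output})-\textstyle\sum\deg(\text{inputs})+2\nu .
\end{equation}

We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\nu<0$, then $\cD$ has no holomorphic representative once the neck is long enough. Indeed, in a limit the part over $\mathbb T^2$ is a broken polygon together with components that cover $\mathbb T^2$ with nonnegative degree. This is the compactness half of the usual stabilization argument \cite[Section 9]{OS2}, \cite[Proposition 6.5]{HHSZ}.
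\item[(F2)] Counts of bigons and triangles that avoid the neck are products of the counts on $\mathbb T^2$ and $\bar\Sigma$, up to a sign that depends only on degrees. On $\bar\Sigma$, the product of top generators is $\pm$ the top generator.
\item[(F3)] With Lie group Spin structures, the two bigons between translates have opposite signs. Also, all triangles bounded by three given ordered straight circles in $\mathbb T^2$ have the same sign. This follows from the sign formula in \cite[Section 2]{LP1} with no marked points: rotating a triangle by $\pi$ changes the exponent by the sum of its three degrees, which is even.
\end{enumerate}

\subsection*{Parts (1), (3), and (4)}
Between different slopes, the complex is a direct sum of copies of the minimal complex of $\#(S^1\times S^2)$. By (F3), it carries the standard orientation system of \cite[Section 9]{OS1}. So $\mu_1=0$ for every almost complex structure.

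For the products in (1) and (3), equation \eqref{eq:index} gives $\nu\le0$. Equality holds exactly when the output is stabilized in (1), or is $\Theta^+$ in (3). Only finitely many two-chains contribute modulo a given power of $U$. So (F1) proves (3), and it proves (1) modulo $U^m$ for a neck length that depends on $m$.

The product in (1) does not depend on the almost complex structure, by the argument of \cite[Appendix B]{N2}. Indeed, continuation maps fix stabilized generators, by \eqref{eq:index} and admissibility, and the homotopies contribute nothing because $\mu_1=0$. Hence (1) holds modulo every $U^m$.

In (4), the only nonnegative torus parts of the right index are the thin triangles in the long bigon. They avoid the neck, and those of each type are isotopic and have the same sign. So (F2) applies.

\subsection*{Part (2)}
If $n_z(T)=0$, use (F2) and (F3). For the case $n_w(T)=0$, let $\beta_2^\dagger$ be a translate of $\beta_2$ whose short bigon $D_s$ contains $z$ and the neck. Complete it to $\bb_2^\dagger$ by a translate of $\bar\bb_2$, and let $D_l$ be the long bigon. Write $c(D_s)$ and $c(D_l)$ for the total counts from $\Theta^+$ to $\Theta^-$ with these torus parts. By (F2), $c(D_l)=\pm1$.

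The diagram $(\Sigma,\bb_2,\bb_2^\dagger,w)$ represents $\#^g(S^1\times S^2)$ and has $2^g$ generators. Its hat differential therefore vanishes for the standard orientation system. Our system differs from that one by a sign character on periodic domains. This character is trivial on the thin periodic domains in $\bar\Sigma$, since the thin bigons cancel in both systems. Hence $c(D_s)=\pm1$.

Define $\epsilon$ by $c(D_l)+\epsilon c(D_s)=0$. Give $\beta_2^\dagger$ the rank one local system with monodromy $\epsilon$, placed on the side of $D_s$. Then $\Theta^+$ is a cycle. Multiplication by $\Theta^+$ is $\pm$ the nearest point map, as in (4).

Now apply associativity to the two inputs of $T$ and to $\Theta^+$, inserted at $\beta_2$. Use a formal monodromy on $\beta_0$ to separate the different triangles. If $T^\dagger$ is the triangle that corresponds to $T$, with a side on $\beta_2^\dagger$, we obtain
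\[
c(T)=\pm\epsilon^{\,n_w(T)-n_z(T)}\,c(T^\dagger),
\]
with a sign independent of $T$. If $n_w(T)=0$, then $T^\dagger$ avoids the neck, so $c(T^\dagger)$ is a constant sign. Thus $c(T)=\pm\epsilon^{n_z(T)}$. There is a triangle with $n_z=n_w=0$, so this constant agrees with the one for $n_z=0$.

The same associativity argument, for an ordinary standard translate, shows that translating a curve changes all $c(T)$ by one overall sign. So a single $\epsilon$ works for all translates.

\section{Weak admissibility and positivity}\label{app:pos}

This appendix adapts \cite[Appendix C]{N2} to arbitrary coefficient modules. Let $\bb$ and $\bb'$ carry $E$, and let $\cD$ be a nonnegative two-chain. Write $n_b$ for its multiplicity in the short bigon. The two exponents in \eqref{eq:weight} are $a=n_b-n_z$ and $a'=n_w-n_b$. Put $\varrho=n_z+n_w-n_b$.

Since $\phi^{-1}=U^{-1}Z$, an expression $U^{n_z}\cdots\phi^{a'-j}\cdots\phi^{a+j}\cdots$ whose other factors are integral is itself integral if
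\[
n_z+\min(0,a+j)+\min(0,a'-j)\ge0,\qquad\text{that is, if }-n_b\le j\le\varrho .
\]
Let $n_\pm$ be the number of inputs containing $\theta^\pm$ minus the number of outputs containing it. Let $d_\pm\ge0$ be the multiplicity in the long bigon next to $\theta^\pm$. The corner relations give $\varrho=d_+-n_+=d_-+n_-$. There are four cases.
\begin{enumerate}
\item The output does not contain $\theta^+$, and $\varrho\ge0$. Use $j=0$.
\item The output contains $\theta^+$ and no input does. Then $\varrho\ge1$. Using $j=0$ and $j=1$ shows that the output lies in $\Lambda$.
\item $\cD$ is a bigon with $\theta^+$ at both ends and input $e\in\Lambda$. Then $\varrho\ge0$. Use $j=0$ for both $e$ and $\phi^{-1}e\phi$.
\item $\varrho<0$. Then $\cD$ is a bigon from $\theta^+$ to $\theta^-$, with $\varrho=-1$ and $n_b\ge1$. Use $j=-1$ for $\phi^{-1}e\phi$.
\end{enumerate}
So no negative powers of $U$ occur.

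In each rewritten weight, the exponents of $U$ and $Z$ add up to $n_z$. Since $Z^{\rk E}\equiv0\bmod U$, the weight is divisible by a power of $U$ that tends to infinity with $n_z$. Weak admissibility leaves only finitely many nonnegative two-chains with bounded $n_z$, so all sums converge.

\section{Descent to finite fields}\label{app:finite}

The \emph{type} of a finitely generated module over a discrete valuation ring is its rank together with the lengths of its cyclic torsion summands. Extending the field $\kk$ preserves types. An exact triangle is three short exact sequences spliced together, so the following lemma suffices.

\begin{lem}
Let $0\to A'\to B'\to C'\to0$ be an exact sequence of finitely generated $\kk'\llbracket U\rrbracket$-modules. For any field $\kk$, there is an exact sequence $0\to A\to B\to C\to0$ of $\kk\llbracket U\rrbracket$-modules of the same types.
\end{lem}

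\begin{proof}
For modules of finite length, this is the theorem of Green and Klein \cite{Kl}: a sequence with given types exists if and only if the corresponding Littlewood--Richardson coefficient is nonzero, whatever the ring.

In general, split off the free part of $C'$, so that $U^cC'=0$. Choose $m$ larger than the torsion exponent of $B'$, and let $B$ and $C$ have the types of $B'$ and $C'$. Apply the finite length case to
\[
0\to A'/U^{m+c}B'\to B'/U^{m+c}B'\to C'\to0 .
\]
We get a surjection $B\to C$ whose kernel $A$ has $A/U^{m+c}B$ of the same type as $A'/U^{m+c}B'$. Since $U^{m+c}B\subset U^mA$, the modules $A/U^mA$ and $A'/U^mA'$ have the same type. By the choice of $m$, so do $A$ and $A'$.
\end{proof}

\begin{thebibliography}{HHSZ}
\bibitem[AM]{AM} M. Abouzaid and C. Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2510.20062.
\bibitem[DG]{DG} Y. Drozd and G.-M. Greuel, \emph{Tame and wild projective curves and classification of vector bundles}, J. Algebra 246 (2001).
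\bibitem[HRW]{HRW} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).
\bibitem[HM]{HM} M. Hedden and T. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. 324 (2018).
\bibitem[HHSZ]{HHSZ} K. Hendricks, J. Hom, M. Stoffregen, and I. Zemke, \emph{Naturality and functoriality in involutive Heegaard Floer homology}, arXiv:2201.12906.
\bibitem[Kl]{Kl} T. Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. 43 (1968).
\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).
\bibitem[LP1]{LP1} Y. Lekili and T. Perutz, \emph{Fukaya categories of the torus and Dehn surgery}, Proc. Natl. Acad. Sci. USA 108 (2011).
\bibitem[LP2]{LP2} Y. Lekili and T. Perutz, \emph{Arithmetic mirror symmetry for the 2-torus}, arXiv:1211.4632.
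\bibitem[N1]{N1} G. Nahm, \emph{An unoriented skein exact triangle in unoriented link Floer homology}, preprint (2025).
\bibitem[N2]{N2} G. Nahm, \emph{Rational surgery exact triangles in Heegaard Floer homology}, arXiv:2601.06654.
\bibitem[OSS]{OSS} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).
\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004).
\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).
\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).
\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).
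\bibitem[PZ]{PZ} A. Polishchuk and E. Zaslow, \emph{Categorical mirror symmetry: the elliptic curve}, Adv. Theor. Math. Phys. 2 (1998).
\bibitem[Ra]{Ra} N. Raha, \emph{Higher rank Clifford's theorem on the smooth quadric}, arXiv:2510.16323.
\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem[Ze]{Ze} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.
\end{thebibliography}
\end{document}
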